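\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Sections of elliptic Calabi--Yau manifolds]
{Sections of elliptic Calabi--Yau manifolds\\ cannot be detected numerically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Donagi asked whether elliptic Calabi--Yau manifolds are stable under
deformations and whether they can be recognized from numerical data
\cite[Questions 1--2]{Kol15}. Both questions came from F-theory, where the
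basic models are elliptic fourfolds \emph{with a section}.

If no section is required, the answers are positive. Koll\'ar proved
deformation invariance when $H^2(X,\OO_X)=0$, and \cite{B+26} extends this to
arbitrary fibers. Building on \cite{Ogu93,Wil94}, he also proved that a nef
divisor $L$ on a Calabi--Yau $n$-fold defines an elliptic fibration if
$$
(L^n)=0,\qquad (L^{n-1})\neq 0,\qquad \bigl(L^{n-2}\cdot c_2(X)\bigr)>0;
$$
see \cite[Cor.~11]{Kol15}. The preprint \cite{OAI26} removes the last
condition; we do not use it.

Sections also deform \cite[(32)]{Kol15}. This leaves the following form of the
second question.

\begin{ques}\label{main.q}
Do the intersection form, the Chern classes and the nef cone of a Calabi--Yau
manifold determine whether it has an elliptic fibration with a section?
\end{ques}

For K3 surfaces they do: the Picard lattice has to contain a hyperbolic plane.
We show that the answer is negative for fourfolds and in every higher dimension.

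We work over $\CC$. A \emph{Calabi--Yau manifold} is a smooth, projective,
simply connected variety $X$ with $K_X\sim 0$ and $H^i(X,\OO_X)=0$ for
$0<i<\dim X$. Thus $\Pic(X)=H^2(X,\ZZ)$ if $\dim X\geq 3$.

\begin{defn}\label{num.defn}
A \emph{numerical isomorphism} between Calabi--Yau $n$-folds $X$ and $X'$ is a
group isomorphism $\phi:\Pic(X)\to\Pic(X')$ that identifies the nef cones and
satisfies
$$
\bigl(D_1\cdots D_a\cdot c_{i_1}(X)\cdots c_{i_b}(X)\bigr)=
\bigl(\phi D_1\cdots \phi D_a\cdot c_{i_1}(X')\cdots c_{i_b}(X')\bigr)
$$
whenever $a,b\geq 0$ and $a+i_1+\dots+i_b=n$.

An \emph{elliptic structure} on $X$ is a dominant rational map
$X\dasharrow B$ whose general fibers are irreducible curves of geometric genus
1, taken up to birational equivalence of $B$. Its \emph{index} is the greatest
common divisor of the degrees of its multisections. The index is 1 exactly when
there is a rational section.
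\end{defn}

\begin{thm}\label{twins.thm}
Let $n\geq 4$. For every positive divisor $m$ of $n$ there is a Calabi--Yau
$n$-fold $X_m$ and a nef divisor $L_m$ on it with the following properties.
\begin{enumerate}
\item Any two of the pairs $(X_m,L_m)$ are numerically isomorphic, by a map
that also identifies the pseudo-effective cones.
\item A multiple of $L_m$ defines an elliptic fibration $g_m:X_m\to B_m$ with
nonconstant $j$-invariant. It is the only elliptic structure on $X_m$.
\item $B_1$ is smooth, and $g_1$ is flat and has a section.
\item The index of $g_m$ is $m$.
\end{enumerate}
\end{thm}

So $X_1$ is a standard F-theory model, while for $m>1$ no variety birational
to $X_m$ has an elliptic fibration with a section.

One could try to repair a criterion for the pair $(X,L)$ by adding further
invariants of $X$, such as its Hodge numbers. This does not help, because both
behaviors occur on one manifold.

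\begin{thm}\label{self.thm}
For every $n\geq 7$ there is a Calabi--Yau $n$-fold $X$ with nef divisors
$L,L'$ that are interchanged by a numerical automorphism of $X$, such that $L$
defines a flat elliptic fibration with a section and $L'$ defines an elliptic
fibration of index $n-2$.
\end{thm}

In F-theory the index is interpreted as the order of a discrete gauge symmetry;
the study of models without a section goes back to \cite{BM14}. A weighted form
of our construction shows that the index can be doubly exponential in the
dimension. Let $q_1=2$, $q_{i+1}=q_1\cdots q_i+1$ be Sylvester's sequence.

\begin{thm}\label{syl.thm}
Let $n\geq 4$. Every divisor of $q_1\cdots q_{n-1}$ is the index of an elliptic
fibration with nonconstant $j$-invariant on a Calabi--Yau $n$-fold. In
particular, the indices $42$, $1806$ and $3263442$ occur in dimensions $4$, $5$
and $6$.
\end{thm}

These are counterexamples rather than a classification. They leave Question
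\ref{main.q} open for threefolds, and they do not decide whether the full
diffeomorphism type detects a section; see Section 5.

The examples are hypersurfaces in projective bundles over Halphen surfaces. The
lattice and the nef cone of a general Halphen surface do not depend on its
index, and the Calabi--Yau hypersurfaces inherit this property.

The facts in Section 1 are classical; see \cite[Sec.~2]{CD12}. The manifold
$X_1$ is a fiber product with a rational elliptic surface, of the kind used in
\cite{Sch88,DGW96}. For $m>1$ the map $X_m\to\PP^1$ has a multiple fiber; such
fibers are studied in \cite{KOS26}. The use of Sylvester's sequence follows
\cite{ETW22}, and crepant resolutions of the corresponding toric varieties were
constructed in \cite{Sin25}. The index considered in those two papers is the
order of $K_X$, a different invariant from ours.

\section{Halphen surfaces}

\begin{say}\label{halphen.say}
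Fix a smooth plane cubic $C$ without complex multiplication, and take a flex as
the origin of its group law. Choose $\ZZ$-linearly independent points
$p_1,\dots,p_8\in C$. Given $m\geq 1$, choose $p_9$ such that
$\tau:=p_1+\dots+p_9$ has order exactly $m$. The 9 points are distinct.

Let $S_m$ be the blow-up of $\PP^2$ at these points. We denote the birational
transform of the cubic again by $C$. For every $m$ we identify $\Pic(S_m)$ with
the same lattice
$$
\Lambda=\ZZ h\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_9,
\qquad \delta:=3h-\textstyle\sum e_i=[C]=-K_{S_m}.
$$
The class $\delta$ is nef and $\delta^2=0$.
\end{say}

\begin{lem}\label{halphen.lem}
The surface $S=S_m$ has the following properties.
\begin{enumerate}
\item $|mC|$ is a base point free pencil. It defines an elliptic fibration
$u:S\to\PP^1$ with nonconstant $j$-invariant.
\item If $F$ is a fiber of $u$, then $\{(D\cdot F):D\in\Lambda\}=m\ZZ$.
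\item The nef and pseudo-effective cones of $S$, as subsets of $\Lambda_\RR$,
do not depend on $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D=dh-\sum b_ie_i$ satisfy $(D\cdot\delta)=0$. Its restriction to $C$ is
the point
$$
-\textstyle\sum_{i\leq 8}(b_i-b_9)p_i-b_9\tau\ \in\ \Pic^0(C)=C.
$$
This vanishes exactly when $D\in\ZZ\cdot m\delta$. Hence $\OO_C(C)$ has order
$m$, and every irreducible curve $\Gamma\neq C$ with $(\Gamma\cdot\delta)=0$
has class in $\ZZ\cdot m\delta$.

The sequences
$$
0\to\OO_S\bigl((j-1)C\bigr)\to\OO_S(jC)\to\OO_C(jC)\to 0
$$
give $h^0(jC)=1$ and $h^1(jC)=0$ for $0\leq j<m$. For $j=m$ they give
$h^0(mC)=2$, with a section that has no zero on $C$. So $|mC|$ is a free
pencil. Its fibers are connected, since a nontrivial Stein factorization would
force $h^0(mC)>2$. They have genus 1 by adjunction. Since $F\sim m\delta$ and
$(e_1\cdot\delta)=1$, we get (2).

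All fibers other than $mC$ are reduced and irreducible. The Euler number of $S$
is 12, so one of them is nodal or cuspidal, and there $j$ takes the value
$\infty$ or $0$. At the fiber $mC$, the value of $j$ is that of an \'etale cover
of $C$. This is neither $0$ nor $\infty$, which proves (1).

We have seen that every irreducible curve orthogonal to $\delta$ has
self-intersection 0. By adjunction, the only negative curves are therefore
$(-1)$-curves.

Conversely, let $E\in\Lambda$ satisfy $E^2=-1$ and $(E\cdot\delta)=1$. It is
effective by Riemann--Roch. Thus $E=E_0+j\delta$, where $j\geq 0$ and $E_0$ is
an irreducible curve with $(E_0\cdot\delta)=1$. Adjunction gives
$-1\leq E_0^2=-1-2j$, so $j=0$ and $E$ is a $(-1)$-curve.

The pseudo-effective cone is thus the closed convex cone spanned by these
classes $E$ and by $\{D: D^2\geq 0,\ (D\cdot h)\geq 0\}$. This description does
not involve $m$. The nef cone is its dual.
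\end{proof}

\section{Calabi--Yau hypersurfaces}

\begin{say}[The construction]\label{constr.say}
Fix integers $r\geq 1$ and $k\geq r+3$, and positive divisors $m_1,\dots,m_r$
of $k$. Set
$$
S:=S_{m_1}\times\dots\times S_{m_r}.
$$
Let $\delta_i$ be the pull-back of $\delta$ from the $i$th factor, and let $s_i$
be the section of $\OO_S(\delta_i)$ that vanishes on the pull-back of $C$.
We omit pull-backs from the notation.

Consider the $\PP^{k-1}$-bundle
$$
P:=\Proj_S\Sym\bigl(\OO_S(\delta_1)\oplus\dots\oplus\OO_S(\delta_r)
\oplus\OO_S^{\,k-r}\bigr)
$$
with tautological class $\xi$. Its fiber coordinates are sections
$$
y_i\in H^0(P,\xi-\delta_i)\quad (i\leq r),\qquad
x_j\in H^0(P,\xi)\quad (r<j\leq k).
$$
Since $K_S=-\sum\delta_i$, we have $K_P=-k\xi$.

Let $f$ be a form of degree $k$ in $k$ variables, and let
$b_i\in H^0(S_{m_i},k\delta)$. We take $(f,b_1,\dots,b_r)$ very general and set
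$$
X:=\Bigl(f(s_1y_1,\dots,s_ry_r,x_{r+1},\dots,x_k)
+\textstyle\sum_i b_i\,y_i^k=0\Bigr)\subset P.
\eqno{(\ref{constr.say}.1)}
$$
This is an anticanonical divisor of dimension $n=2r+k-2$. Let $\pi:X\to S$ be
the projection.

Set $W:=\bigl(f(0,\dots,0,x)=0\bigr)\subset\PP^{k-r-1}$. It is smooth and, since
$k\geq r+3$, irreducible. We have
$$
X\cap(y_1=\dots=y_r=0)=S\times W.
$$
So every $w\in W$ gives a section $\sigma_w:S\to X$ of $\pi$. One of the $x_j$
has no zero along this section, hence $\sigma_w^*\xi=0$.
\end{say}

\begin{prop}\label{cy.prop}
$X$ is a Calabi--Yau manifold, and
\begin{enumerate}
\item $\Pic(X)=\ZZ\xi\oplus\Pic(S)=\ZZ\xi\oplus\Lambda^{\oplus r}$;
\item a class $a\xi+D$ is nef if and only if $a\geq 0$ and $D$ is nef on $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $m_i$ divides $k$, the system $|k\delta|$ on $S_{m_i}$ is base point free.
So the sections $x_j^k$ and $b_iy_i^k$, with $b_i$ varying, have no common zero
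on $P$. Hence $\xi$ is semi-ample, and $X$ is smooth by Bertini's theorem.

Adjunction gives $K_X\sim 0$. Since $P$ is rational, the sequence
$$
0\to\omega_P\to\OO_P\to\OO_X\to 0
$$
shows that $X$ is connected and that $H^i(X,\OO_X)=0$ for $0<i<n$.

Let $S^0\subset S$ be the open set over which $\pi$ is smooth, and let $X^0$ be
its preimage. The fibers over $S^0$ are smooth hypersurfaces of dimension
$k-2\geq 2$, so they are simply connected. Thus $\sigma_w$ induces an isomorphism
$\pi_1(S^0)\cong\pi_1(X^0)$. The resulting surjection $\pi_1(S^0)\to\pi_1(X)$
factors through $\pi_1(S)=1$. So $X$ is simply connected.

Fix a general point $p\in S$. The fiber $X_p$ is a very general hypersurface of
degree $k$ in $\PP^{k-1}$. Hence $\Pic(X_p)=\ZZ\xi$, by the Lefschetz theorem if
$k\geq 5$ and by the Noether--Lefschetz theorem if $k=4$.

Given a divisor $G$ on $X$, choose $a\in\ZZ$ such that $G-a\xi$ is trivial on
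$X_p$. Its first Chern class then vanishes on every smooth fiber, so it is
trivial on every smooth fiber. Therefore $G-a\xi$ is linearly equivalent to a
divisor that does not dominate $S$.

The equation of each fiber of $\pi$ restricts to the irreducible equation of $W$
on $(y_1=\dots=y_r=0)$. So $\pi$ is flat with integral fibers, and every divisor
that does not dominate $S$ is a pull-back. This shows that $\xi$ and $\Pic(S)$
generate $\Pic(X)$.

We recover $a$ from $a\xi+D$ by restricting to a fiber, and we recover $D$ by
applying $\sigma_w^*$. This proves (1) and the necessity in (2). The conditions
in (2) are sufficient because $\xi$ is nef.
\end{proof}

\begin{prop}\label{num.prop}
Fix $r$ and $k$. The identifications in (\ref{cy.prop}.1) are numerical
isomorphisms between the manifolds obtained from different choices of
$m_1,\dots,m_r$. Every permutation of the summands of $\Lambda^{\oplus r}$ gives
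a numerical automorphism of each of them.
\end{prop}

\begin{proof}
The nef cone of $S$ is the product of the nef cones of its factors. So the
assertions about nef cones follow from (\ref{cy.prop}.2) and
(\ref{halphen.lem}.3).

The numbers in (\ref{num.defn}) can be computed on $P$ from $[X]=k\xi$ and
\begin{align*}
H^*(P)&=H^*(S)[\xi]\Big/\Bigl(\xi^{k-r}\textstyle\prod_i(\xi-\delta_i)\Bigr),\\
c(X)&=\frac{(1+\xi)^{k-r}}{1+k\xi}\,
\prod_i(1+\xi-\delta_i)(1+\delta_i+12\,\mathrm{pt}_i).
\end{align*}
Here $\mathrm{pt}_i$ is the class of a point on the $i$th factor. The ring
$H^*(S)$ and its degree map are determined by $\Lambda$. The formulas do not
involve the $m_i$, and they are symmetric in the factors.
\end{proof}

\section{Elliptic structures}

We keep the notation of (\ref{constr.say}). By (\ref{halphen.lem}.3) we can fix
a class $A\in\Lambda$ that is ample on every $S_m$. Let $A_i$ be its pull-back
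from the $i$th factor, and set
$$
L:=\xi+\delta_1+A_2+\dots+A_r.
$$
Each summand is semi-ample. So a multiple of $L$ defines a morphism $g:X\to B$
with connected fibers onto a normal variety.

\begin{prop}\label{index.prop}
The morphism $g$ is an elliptic fibration of index $m_1$ with nonconstant
$j$-invariant. If $m_1=1$, then $B$ is smooth and $g$ is flat with a section.
\end{prop}

\begin{proof}
Let $F$ be a general fiber of $u:S_{m_1}\to\PP^1$, and let $X_F\subset X$ be its
preimage. The section $s_1$ has no zero on $F$. Hence $b_1/s_1^k$ is a regular
function on $F$, and so equals a constant $t$.

Over $F$ we can use $z:=s_1y_1$ as a coordinate instead of $y_1$. The equation
of $X_F$ becomes
$$
f(z,s_2y_2,\dots,s_ry_r,x)+t z^k+\textstyle\sum_{i\geq 2}b_iy_i^k=0.
$$
It does not involve the point of $F$. Thus
$$
X_F\cong F\times Z_t,
\eqno{(\ref{index.prop}.1)}
$$
where $Z_t$ is a connected hypersurface in a projective bundle over
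$S_{m_2}\times\dots\times S_{m_r}$.

The restriction of $L$ to $X_F$ is the pull-back of the ample class
$\xi+A_2+\dots+A_r$ on $Z_t$. A curve contracted by $g$ has degree 0 on
$\delta_1$, so it lies over a point of $\PP^1$. Therefore the general fibers of
$g$ are the curves $F\times\{\zeta\}$ with $\zeta\in Z_t$. Their $j$-invariant
is nonconstant by (\ref{halphen.lem}.1).

Let $G$ be a divisor on $X$. Since $Z_t$ is connected, the degree of $G$ on
$F\times\{\zeta\}$ does not depend on $\zeta$. Choose $\zeta$ with
$z=y_2=\dots=y_r=0$. Then $F\times\{\zeta\}=\sigma_w(F\times\{p\})$ for some
$w\in W$ and some point $p$ of the remaining factors. By (\ref{halphen.lem}.2),
$$
\bigl(G\cdot (F\times\{\zeta\})\bigr)=
\bigl(\sigma_w^*G\cdot (F\times\{p\})\bigr)\in m_1\ZZ.
$$
The pull-back of $e_1$ from the first factor has degree exactly $m_1$. So the
index is $m_1$.

Assume now that $m_1=1$. Then $\delta_1=u^*\OO_{\PP^1}(1)$, and both $s_1$ and
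$b_1$ are pulled back from $\PP^1$. The equation (\ref{constr.say}.1) therefore
defines a hypersurface $B'$ in a projective bundle over
$\PP^1\times S_{m_2}\times\dots\times S_{m_r}$, and
$$
X=S_1\times_{\PP^1}B'.
$$
The projection $X\to B'$ is a base change of $u$. So it is flat with connected
fibers, and the curve $e_1$ gives a section. Since $X$ is smooth, so is $B'$.
Finally $L$ is the pull-back of an ample class on $B'$, hence $B'=B$.
\end{proof}

\begin{prop}\label{unique.prop}
Assume that $r=1$, so $n=k\geq 4$. Then
\begin{enumerate}
\item the pseudo-effective cone of $X$ is spanned by $\xi-\delta$ and the
pseudo-effective cone of $S$;
\item $g$ is the only elliptic structure on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
The divisor $Y:=(y_1=0)=S\times W$ is irreducible, of class $\xi-\delta$. Let
$G\sim a\xi+D$ be an effective divisor that does not contain $Y$. Restricting it
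to a general fiber of $\pi$ and to $\sigma_w(S)$ for general $w$, we find that
$$
a\geq 0\quad\mbox{and}\quad D\mbox{ is effective}.
\eqno{(\ref{unique.prop}.3)}
$$
Since $G\sim aY+(a\delta+D)$, this proves (1).

Let $g':X\dasharrow B'$ be an elliptic structure with $B'$ projective. Choose a
smooth model $p:\tilde X\to X$ on which it becomes a morphism $\tilde g$, and let
$E$ be a general fiber. The canonical divisor of $\tilde X$ is effective and
contains every $p$-exceptional divisor. Since $(K_{\tilde X}\cdot E)=0$, the
curve $E$ is disjoint from these divisors.

Let $H$ be a general very ample divisor on $B'$ and set $M:=p_*\tilde g^*H$.
Then $M$ has degree 0 on the covering family of curves $p(E)$, so $M$ is not
big. The system $|M|$ has no fixed components, so (\ref{unique.prop}.3) applies
to $M\sim a\xi+D$.

If $a=0$, then $h^0(X,jM)=h^0(S,jD)=O(j^2)$. This is impossible because
$\dim B'=n-1\geq 3$. Hence $a>0$.

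Suppose that $(D\cdot\delta)>0$. For $j\gg 0$ the effective divisor $D+j\delta$
has positive self-intersection, so it is big. Since $D$ is effective,
$D+\epsilon\delta$ is then big for every $\epsilon>0$. Write
$$
M\sim_{\mathbb Q}\Bigl(\tfrac a2\,\xi+\bigl(D+\tfrac a2\,\delta\bigr)\Bigr)
+\tfrac a2\,Y.
$$
The class $\xi$ is nef and $\pi$-ample, so the first summand is big. Thus $M$ is
big, a contradiction.

Therefore $(D\cdot\delta)=0$. A general fiber $F\times\{\zeta\}$ of $g$ has
degree 0 on $\xi$ and degree $m_1(D\cdot\delta)=0$ on $D$. So it has degree 0 on
$M$, and $g'$ contracts it. Hence $g$ and $g'$ have the same general fibers.
\end{proof}

\begin{say}[Proof of (\ref{twins.thm}) and (\ref{self.thm})]
For (\ref{twins.thm}), take $r=1$, $k=n$, $m_1=m$ and $L_m:=\xi+\delta$. The
assertions follow from (\ref{num.prop}), (\ref{index.prop}) and
(\ref{unique.prop}), using (\ref{halphen.lem}.3) for the pseudo-effective cones.

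For (\ref{self.thm}), take $r=2$, $k=n-2\geq 5$ and $(m_1,m_2)=(1,k)$. Set
$$
L:=\xi+\delta_1+A_2,\qquad L':=\xi+\delta_2+A_1.
$$
By (\ref{num.prop}), interchanging the two copies of $\Lambda$ is a numerical
automorphism, and it interchanges $L$ and $L'$. Now apply (\ref{index.prop}) to
each of the two factors. \qed
\end{say}

\begin{say}[Growth of sections]\label{growth.say}
On $X_m$, for $D,D'\in\Lambda$, we have
$$
(\xi^{n-2}\cdot D\cdot D')=n\,(D\cdot D'),\qquad
(\xi^{n-1}\cdot D)=n\,(\delta\cdot D),\qquad (\xi^n)=0.
$$
The last two follow from the first by writing $\xi=Y+\delta$ and noting that
$\dim W=n-3$. Also $c_2(X_m)=12\,\mathrm{pt}+\delta\xi+\binom n2\xi^2$. Hence
$$
\bigl(L_m^{n-2}\cdot c_2(X_m)\bigr)=12n
\qquad\mbox{and}\qquad (L_m^{n-1}\cdot e_1)=n^2.
$$
The first equality shows that all the pairs $(X_m,L_m)$ are covered by
\cite[Cor.~11]{Kol15}. Since $e_1$ has degree $m$ on a fiber of $g_m$, the second
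gives
$$
h^0(X_m,jL_m)=\frac{n^2}{m}\cdot\frac{j^{n-1}}{(n-1)!}+O(j^{n-2})
$$
for sufficiently divisible $j$. So the numerical data determine the order of
growth of $h^0$, but they do not determine its leading coefficient.
\end{say}

\section{Fibrations of large index}

For $d\geq 1$ set $N_d:=q_1\cdots q_d$ and $a_i:=N_d/q_i$. The $q_i$ are pairwise
coprime and $1+\sum_{i\leq d}a_i=N_d$. The next result is known \cite{Sin25}; we
include a short proof.

\begin{lem}\label{toric.lem}
The weighted projective space $Q:=\PP(1,a_1,\dots,a_d)$ has a projective,
crepant, toric resolution $T\to Q$.
\end{lem}

\begin{proof}
Set $\ell(v):=\sum a_iv_i$ and
$$
\Delta_d:=\{v\in\RR^d: v_i\geq 0,\ \ell(v)\leq N_d\}.
$$
The vertices of this simplex are $0$ and $q_i\mathbf e_i$. The point
$\mathbf 1=(1,\dots,1)$ has lattice distance 1 from each facet. The vectors
$-\mathbf 1$ and $q_i\mathbf e_i-\mathbf 1$ generate $\ZZ^d$ by the Chinese
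remainder theorem, and they satisfy a linear relation with coefficients
$1,a_1,\dots,a_d$. So the cones over the faces of $\Delta_d-\mathbf 1$ form the
fan of $Q$.

It is enough to find a regular unimodular triangulation of $\Delta_d$. The cones
over its boundary simplices then give the required resolution. The case $d=1$ is
clear, and we use induction on $d$.

Consider the polytope
$$
\Delta':=\{(v,t): v\in\Delta_d,\ 0\leq t\leq N_d-\ell(v)\}.
$$
By \cite[Thm.~2.8]{HPPS21}, if a lattice polytope has a regular unimodular
triangulation, then so does the region between the graphs of two integral affine
functions $l_1\leq l_2$ on it. This applies to $\Delta'$.

Since $q_{d+1}=N_d+1$, the simplex $\Delta_{d+1}$ is the union of $\Delta'$ and
the pyramid over its top facet with apex $(0,N_d+1)$. This pyramid has lattice
height 1. Coning from the apex extends the triangulation of $\Delta'$ to a
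unimodular triangulation of $\Delta_{d+1}$. The extension is regular, as one sees
by lifting the apex sufficiently high.
\end{proof}

\begin{say}[Proof of (\ref{syl.thm})]
Set $d:=n-1$ and $N:=N_d$. Let $m$ divide $N$, set $S:=S_m$, and let $s$ be the
equation of $C\subset S$. Denote the coordinates of $Q$ by $y,x_1,\dots,x_d$.

Let $\bar P\to S$ be the $Q$-bundle obtained by twisting the coordinate $y$ by
$\OO_S(-\delta)$, as in (\ref{constr.say}). Its transition functions rescale $y$,
so they lift to $T$. We obtain a smooth, rational, projective $T$-bundle $P\to S$
and a crepant morphism $P\to\bar P$. As before, $-K_P$ is the pull-back of the
line bundle $\OO_{\bar P}(N)$.

Let $X\subset P$ be a general member of the linear system
$$
f(sy,x_1,\dots,x_d)+b\,y^N=0,
$$
where $f$ has weighted degree $N$ and $b\in H^0(S,N\delta)$. The system contains
the $x_i^{q_i}$ and all the $by^N$, so it is base point free. As in
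(\ref{cy.prop}), $X$ is smooth and connected of dimension $n$, with $K_X\sim 0$
and $H^i(X,\OO_X)=0$ for $0<i<n$.

Choose a point $w\in Q$ with $y=0$, $f(0,x)=0$ and all $x_i\neq 0$. It lies in
the open orbit of a toric divisor, so $T\to Q$ is an isomorphism over $w$. It is
also fixed by the rescalings of $y$. Thus it defines a section
$\sigma_w:S\to X$.

A general fiber of $X\to S$ is a resolution of a quasi-smooth hypersurface in $Q$
of dimension $n-2\geq 2$. Such a hypersurface is simply connected
\cite[3.2.4]{Dol82}. It has quotient singularities, so its resolutions are simply
connected too \cite[Thm.~7.8]{Kol93}. The argument in (\ref{cy.prop}) now shows
that $X$ is simply connected.

Set $L:=-K_P|_X+\delta$, which is semi-ample. Over a general fiber $F$ of
$u:S\to\PP^1$, the substitution $z=sy$ gives $X_F\cong F\times Z_t$, as in
(\ref{index.prop}.1). Here $Z_t\subset T$ is a general fiber of $X\to S$. The
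restriction of $L$ to $X_F$ is the pull-back of a big and semi-ample class on
$Z_t$, and every curve contracted by $L$ lies over a point of $\PP^1$.

So $L$ defines a fibration whose general fibers are the curves
$F\times\{\zeta\}$. Their $j$-invariant is nonconstant, and they are
algebraically equivalent to $\sigma_w(F)$. By (\ref{halphen.lem}.2), the degrees
of the divisors of $X$ on these curves form the group $m\ZZ$. \qed
\end{say}

\section{Open problems}

\begin{ques}
Is the answer to Question \ref{main.q} positive for Calabi--Yau threefolds?
\end{ques}

The equation (\ref{constr.say}.1) also makes sense for $r=1$ and $k=3$, but the
fibers of $\pi$ are then plane cubics. They carry additional divisor classes and
give a second elliptic structure. So the proofs of (\ref{cy.prop}.1) and
(\ref{unique.prop}.2) both break down.

\begin{ques}
Are there diffeomorphic Calabi--Yau manifolds of dimension $\geq 3$ such that one
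has an elliptic fibration with a section and the other has none?
\end{ques}

Proposition \ref{num.prop} controls only the classes that come from the ambient
bundle $P$. It says nothing about the remaining cohomology of $X_m$.

\end{document}
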